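\documentclass[a4paper,11pt]{amsart}
\usepackage{amsmath,amssymb,amsthm}
\usepackage[all]{xy}

\DeclareMathOperator{\Hom}{Hom}
\DeclareMathOperator{\End}{End}
\DeclareMathOperator{\Ext}{Ext}
\DeclareMathOperator{\per}{per}
\DeclareMathOperator{\rad}{rad}
\newcommand{\Dcal}{\mathcal{D}}
\newcommand{\Tcal}{\mathcal{T}}
\newcommand{\bE}{\mathbf{E}}
\newcommand{\bF}{\mathbf{F}}
\newcommand{\bP}{\mathbf{P}}
\newcommand{\Lm}{\mathsf{L}}
\newcommand{\Rm}{\mathsf{R}}
\newcommand{\gen}[1]{\langle #1\rangle}

\theoremstyle{plain}
\newtheorem{thm}{Theorem}[section]
\newtheorem{prop}[thm]{Proposition}
\newtheorem{lem}[thm]{Lemma}
\newtheorem{cor}[thm]{Corollary}
\theoremstyle{definition}
\newtheorem{ex}[thm]{Example}
\numberwithin{equation}{section}

\begin{document}

\begin{center}
{\bf A short proof of the Jordan--H\"older theorem\\
for derived categories of hereditary artin algebras}
\bigskip

(Claude. Autonomous unpublished manuscript)
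\end{center}

\bigskip
\begin{quote}
{\footnotesize {\bf Abstract.}
Angeleri H\"ugel, Koenig and Liu proved that all stratifications of the
derived category of a hereditary artin algebra have the same factors. We
deduce their theorem from an inequality between the lengths of the two
modules in an exceptional pair, which comes from solving two linear
equations. The argument includes a proof of Ringel's theorem on
endomorphism rings, on which the original proof relies.}
\end{quote}

\bigskip
\section{Introduction}

A Jordan--H\"older theorem says that the simple pieces of an object do not
depend on how the object is taken apart. One way of proving such a theorem is
to attach to every object a list of pieces in advance, and then to check that
these lists add up in short exact sequences. We carry this out for derived
module categories, where recollements serve as short exact sequences and
stratifications as composition series.

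For an artin algebra $R$, let $\Delta(R)$ be the list of the endomorphism
rings of the simple $R$-modules, with one entry for each isomorphism class of
simple modules. We show that $\Delta$ is additive in every recollement that
can occur in a stratification of a hereditary artin algebra. This gives the
following result of Angeleri H\"ugel, Koenig and Liu
\cite[Theorem 5.1]{AKL1}.

\medskip
{\em {\bf Main Theorem \ref{main}.} If $A$ is derived equivalent to a
hereditary artin algebra, then its unbounded derived category has a
stratification, and every stratification is finite. Up to order and
equivalence, the factors are the derived categories of the skew-fields in
$\Delta(A)$.}
\medskip

The proof in \cite{AKL1} has two parts. First a stratification is rearranged
into a chain of homological epimorphisms between hereditary algebras. This
uses universal localisation, Bongartz complements, an existence criterion for
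recollements and a butterfly lemma. Then the factors are identified by quoting
Ringel's theorem \cite[Theorem 4]{R2} that the indecomposable summands of a
tilting module have the same endomorphism rings as the simple modules. For
algebras over a field, a second proof is given in \cite{AKL2}. It covers all
piecewise hereditary algebras, involves the strong global dimension, and shows
that the outer terms of a recollement are again piecewise hereditary.

Ringel's theorem holds a substantial part of the difficulty. It comes from the
transitivity of the braid group action on exceptional sequences
\cite{CB,R2}. Ringel's proof, for which see also \cite{R3}, lowers the total
length of a sequence by working on two terms at a time. The subcategory
generated by these terms is identified with the module category of a
hereditary algebra with two simple modules, and the known structure of the
exceptional pairs over such an algebra is applied. Another proof of
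transitivity, due to Hubery and Krause \cite{HK}, starts from the
corresponding theorem for Coxeter groups.

We keep Ringel's induction on total length, but replace the theory of algebras
with two simple modules by the short computation in Lemma \ref{pair}. The
projection of the regular module to the subcategory generated by an
exceptional pair is a non-zero module. The positivity of its length forces one
of the two mutations of the pair to be shorter, as soon as the Euler form of
the pair is positive. On the side of recollements we argue by induction on the
outer terms, as in \cite{AKL2}. However, we only record that their perfect
complexes embed into those of one fixed hereditary algebra. Thus no further
hereditary algebra is constructed and no stratification is rearranged. In
particular, the normal form for stratifications obtained along the way in
\cite{AKL1} is neither needed nor reproved. Beyond textbook facts, the only
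result used without proof is the standard description of compact objects
recalled in \ref{compact}.

Section \ref{prelim} contains definitions and some well-known facts, with
their short proofs. In Section \ref{short} we show that the endomorphism rings
in an exceptional sequence depend only on the subcategory it generates.
Section \ref{restrict} turns this into the additivity of $\Delta$, and
Section \ref{proof} draws the conclusion. Two examples in
Section \ref{examples} illustrate the key lemma and its limits.

\section{Recollements, exceptional sequences and mutations}\label{prelim}

Rings have a unit, modules are right modules, and $\Dcal(R)$ is the unbounded
derived category of all $R$-modules. We put
$\Hom^*(X,Y)=\bigoplus_{t\in\mathbb Z}\Hom(X,Y[t])$. The thick subcategory
generated by some objects is denoted by $\gen{\,\cdots}$.

\subsection{Recollements and stratifications}\label{recoll}
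A \emph{recollement} \cite{BBD} of $\Dcal(R)$ by rings $B$ and $C$ is a
diagram of triangle functors
\begin{equation}\label{rec}
\xymatrix@C=5pc{
\Dcal(B)\ar[r]|{\,i_*\,} &
\Dcal(R)\ar@<-2ex>[l]_{i^*}\ar@<2ex>[l]^{i^!}\ar[r]|{\,j^*\,} &
\Dcal(C)\ar@<-2ex>[l]_{j_!}\ar@<2ex>[l]^{j_*}}
\end{equation}
in which $(i^*,i_*,i^!)$ and $(j_!,j^*,j_*)$ are adjoint triples, the functors
$i_*,j_!,j_*$ are fully faithful, and the essential image of $i_*$ is the
kernel of $j^*$. By adjunction, $i^*j_!=0$. The recollement is
\emph{non-trivial} if $B\ne0\ne C$. A non-zero ring without such a recollement
is \emph{derived simple}. A \emph{stratification} of $\Dcal(R)$ arises by
choosing a non-trivial recollement, unless $R$ is derived simple, and
repeating this for $B$ and for $C$, possibly without end. Its \emph{factors}
are the derived categories of the derived simple rings at which the process
stops.

We need only one construction, the easiest case of a stratifying ideal
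\cite{CPS}: \emph{if $\varepsilon\in R$ is an idempotent such that
$\varepsilon R$ is simple, then there is a recollement with
$B=R/R\varepsilon R$ and $C=\varepsilon R\varepsilon$.} Indeed, $C$ is a
skew-field, so $j^*X=X\varepsilon$ has exact fully faithful adjoints
$j_!=-\otimes_C\varepsilon R$ and $j_*=\Hom_C(R\varepsilon,-)$ on the level of
modules. Let $i_*$ be restriction of scalars and $i^*=-\otimes_RB$. As
$\varepsilon R$ is simple, the sequence $0\to j_!j^*X\to X\to i_*i^*X\to0$ is
exact. Hence $i^*$ is exact too, and the five functors pass to derived
categories with their units and counits. The same sequence identifies the
kernel of $j^*$, and $i^!=\mathbf{R}\!\Hom_R(B,-)$.

\subsection{Compact objects}\label{compact}
The compact objects of $\Dcal(R)$ form the subcategory $\per R=\gen R$ of
perfect complexes, in which idempotents split. More generally, if $G$ is a
compact object such that $\Hom^*(G,Y)=0$ only for $Y=0$, then
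$\per R=\gen G$; see \cite[Theorem 2.1]{N}. In a recollement, $i_*$ and $j^*$
have right adjoints and so preserve coproducts. Therefore $i^*$ and $j_!$
preserve compact objects.

\subsection{Exceptional sequences}
From now on, $\Lambda$ is a hereditary artin algebra over a commutative
artinian ring $k$, and $\Tcal=\per\Lambda$. All $\Lambda$-modules will be
finitely generated, and $\ell$ denotes length over $k$. Every object of
$\Tcal$ is a finite direct sum of shifted modules, and $\Ext^1_\Lambda$ is
right exact in each variable. The \emph{Euler form}
\[
\chi(X,Y)=\sum_t(-1)^t\,\ell(\Hom(X,Y[t]))
\]
is bilinear on the Grothendieck group of $\Tcal$, and
$\chi(\Lambda,N)=\ell(N)$ for every module $N$.

We call $E\in\Tcal$ \emph{exceptional} if $\End(E)$ is a skew-field and
$\Hom(E,E[t])=0$ for $t\ne0$. (In \cite{AKL1} only the second condition is
imposed.) Such an object is indecomposable, hence a shifted module. A sequence
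$\bE=(E_1,\dots,E_n)$ of exceptional objects is an \emph{exceptional sequence}
if $\Hom^*(E_j,E_i)=0$ for $j>i$. We write $\Delta(\bE)$ for the list of the
rings $\End(E_i)$. Lists of rings are taken up to order and isomorphism, with
multiplicities, and they are added by concatenation.

The next lemma goes back to Happel and Ringel \cite[4.1, 4.2]{HR}.

\begin{lem}\label{HR}
{\rm(1)} If $X,Y$ are indecomposable modules with $\Ext^1(Y,X)=0$, then every
non-zero map $X\to Y$ is injective or surjective.

{\rm(2)} If $T\in\Tcal$ satisfies $\Hom(T,T[t])=0$ for $t\neq0$, then its
indecomposable summands, one from each isomorphism class, form an exceptional
sequence in a suitable order.
\end{lem}

\begin{proof}
(1) Let $I$ be the image. Since $\Ext^1(Y/I,X)\to\Ext^1(Y/I,I)$ is onto, $Y$
is the pushout of an inclusion $X\to Z$ along $X\to I$. The resulting sequence
$0\to X\to I\oplus Z\to Y\to0$ splits. By the Krull--Schmidt theorem, $I$ has
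$X$ or $Y$ as a summand. Now compare lengths.

(2) It suffices to exclude cycles of non-zero non-isomorphisms between the
summands, including cycles of length one. Write the summands as shifted
modules. Shifts cannot decrease along non-zero maps, so they are constant on a
cycle, and we may assume that the cycle consists of modules. By (1), each of
its maps is a proper injection or a proper surjection. Both kinds occur, for
reasons of length. Hence somewhere a proper surjection is followed by a proper
injection, and their composite contradicts (1).
\end{proof}

\subsection{Projections and mutations}\label{mut}
These constructions are standard; see \cite{B}. Let $E$ be exceptional and
$X\in\Tcal$. A homogeneous basis of $\Hom^*(E,X)$ over $\End(E)$ gives a map
$U\to X$, with $U$ a finite sum of shifts of $E$, that becomes bijective under
$\Hom^*(E,-)$. Its cone $\Lm_EX$ satisfies $\Hom^*(E,\Lm_EX)=0$. Dually, there
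is a triangle $\Rm_EX\to X\to U'\leadsto$, with $U'$ a finite sum of shifts of
$E$ and $\Hom^*(\Rm_EX,E)=0$. The two vanishing conditions give
\begin{equation}\label{class}
[\Lm_EX]=[X]-\frac{\chi(E,X)}{\chi(E,E)}[E],\qquad
[\Rm_EX]=[X]-\frac{\chi(X,E)}{\chi(E,E)}[E].
\end{equation}

Given an exceptional sequence $\bE=(E_1,\dots,E_n)$, put $X_n=X$ and
$X_{i-1}=\Lm_{E_i}X_i$. We get triangles
\begin{equation}\label{tower}
U_i\to X_i\to X_{i-1}\leadsto,\qquad
\text{$U_i$ a finite sum of shifts of $E_i$,}
\end{equation}
and descending induction shows that $\Hom^*(E_j,X_{i-1})=0$ for $j\ge i$. The
octahedral axiom yields the first of the following statements, and the second
is dual to it.
\begin{enumerate}
\item[(P1)] There is a triangle $U\to X\to X_0\leadsto$ with $U\in\gen\bE$ and
$\Hom^*(Y,X_0)=0$ for all $Y\in\gen\bE$. In particular, $X_0=0$ if
$X\in\gen\bE$.
\item[(P2)] There is a map $X\to M$, with $M$ an iterated extension of shifts
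of the $E_i$, such that $\Hom^*(M,Y)\cong\Hom^*(X,Y)$ for all $Y\in\gen\bE$.
\end{enumerate}

Call two exceptional sequences $\bE$ and $\bF$ \emph{similar} if
$\gen\bE=\gen\bF$ and $\Delta(\bE)=\Delta(\bF)$. For an exceptional pair
$(E,F)$, the \emph{mutations} $(\Lm_EF,E)$ and $(F,\Rm_FE)$ are exceptional
pairs similar to $(E,F)$. To see this for $L=\Lm_EF$, note that
$\Hom^*(F,E)=0=\Hom^*(E,L)$. Thus the map $p\colon F\to L$ induces bijections
$\Hom^*(F,F)\to\Hom^*(F,L)\leftarrow\Hom^*(L,L)$. In degree zero they match
$\varphi$ with the unique $\psi$ such that $p\varphi=\psi p$, and this is a
ring isomorphism. The other case is dual.

\section{Shortening exceptional sequences}\label{short}

The following lemma is the main point of the proof.

\begin{lem}\label{pair}
An exceptional pair of modules $(E,F)$ with $\chi(E,F)>0$ is similar to an
exceptional pair of modules of smaller total length.
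\end{lem}

\begin{proof}
Put $e=\ell(E)$, $f=\ell(F)$, $a=\chi(E,E)$, $b=\chi(F,F)$ and $h=\chi(E,F)$.
These five numbers are positive. Let $\Lambda\to M$ be the map given by (P2)
for the pair $(E,F)$. If $N$ is a module and $N[t]$ is a summand of $M$ with
$t\ne0$, then $\Hom(M,N[t])\cong\Hom(\Lambda,N[t])=0$, so $N=0$. Hence $M$ is
a module. It is non-zero because $\Hom(M,E)\cong E$.

Write $[M]=x[E]+y[F]$. Since $\chi(F,E)=0$, we have
\[
e=\chi(M,E)=xa,\qquad f=\chi(M,F)=xh+yb.
\]
Solving for $x$ and $y$, we find
\begin{equation}\label{key}
0<\ell(M)=xe+yf=\frac{e^2}{a}+\frac{f^2}{b}-\frac{hef}{ab}.
\end{equation}
If $e^2/a\le f^2/b$, then \eqref{key} gives $0<he/a<2f$. By \eqref{class}, the
exceptional object $\Lm_EF$ is then a shift of a module of length
$|f-he/a|<f$. Otherwise \eqref{key} gives $0<hf/b<2e$, and $\Rm_FE$ is a shift
of a module of length $|e-hf/b|<e$. So, after shifting its new term, one of
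the two mutations is as required.
\end{proof}

The module $M$ is the projective generator familiar from perpendicular
calculus \cite{GL}. Comparing modules by means of $\ell(E)^2/\ell(\End E)$ is
an idea from Hubery's treatment of tilting modules \cite{H}. For sheaves on a
weighted projective line over an algebraically closed field, ranks are lowered
by single mutations in \cite{M,AMM}, through a case analysis.

An exceptional sequence is \emph{orthogonal} if it consists of modules and
$\Hom(E_i,E_j)=0$ for all $i\ne j$. The passage from pairs to longer sequences
is Ringel's \cite{R2,R3}.

\begin{lem}\label{exist}
Every exceptional sequence is similar to an orthogonal one.
\end{lem}

\begin{proof}
Shifting the terms gives a similar sequence of modules. Among all similar
sequences of modules, choose $(E_1,\dots,E_n)$ of least total length. Suppose
that there is a non-zero map $u\colon E_i\to E_j$ with $i<j$, and take $j-i$
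minimal. By Lemma \ref{HR}(1) there are two cases.

If $u$ is injective, then $\Ext^1(E_i,E_r)$ is a quotient of
$\Ext^1(E_j,E_r)$, so it vanishes for $r\le j$. Hence $\Hom^*(E_i,E_r)=0$ for
$i<r<j$, and we may move $E_i$ to the place just before $E_j$. If $u$ is
surjective, then $\Ext^1(E_r,E_j)$ is a quotient of $\Ext^1(E_r,E_i)$, so it
vanishes for $r\ge i$. In this case we may move $E_j$ to the place just after
$E_i$.

Either way $E_i$ and $E_j$ are now neighbours, and $\chi(E_i,E_j)>0$ because
$\Ext^1(E_i,E_j)=0$. Replace them by the pair from Lemma \ref{pair}. As that
pair generates $\gen{E_i,E_j}$, we obtain a similar exceptional sequence of
modules of smaller total length, a contradiction.
\end{proof}

The next lemma is an instance of Ringel's process of simplification \cite{R1}.
It can be read off from the triangles \eqref{tower}.

\begin{lem}\label{unique}
Orthogonal exceptional sequences $\bE$ and $\bF$ with $\gen\bE=\gen\bF$ have
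the same terms, up to order and isomorphism.
\end{lem}

\begin{proof}
Let $X\in\gen\bE$ be a module, and consider \eqref{tower}. We claim that every
cohomology module of $X_i$ has a finite filtration with factors among
$E_1,\dots,E_i$. This is true for $X_0=0$. If it is true for $X_{i-1}$, then
the connecting maps $H^t(X_{i-1})\to H^{t+1}(U_i)$ vanish by orthogonality,
their targets being sums of copies of $E_i$. So $H^t(X_i)$ is an extension of
$H^t(X_{i-1})$ by $H^t(U_i)$, which proves the claim.

In particular, each $F_j$ has a submodule isomorphic to some $E_i$. By
symmetry, $E_i$ has a submodule isomorphic to some $F_r$. Orthogonality forces
$r=j$, whence $F_j\cong E_i$. Likewise each term of $\bE$ occurs in $\bF$, and
neither sequence has repetitions.
\end{proof}

Lemmas \ref{exist} and \ref{unique} together prove:

\begin{prop}\label{invariant}
If $\bE$ and $\bF$ are exceptional sequences in $\Tcal$ with
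$\gen\bE=\gen\bF$, then $\Delta(\bE)=\Delta(\bF)$. \qed
\end{prop}

\section{Restricting recollements, additivity and derived simplicity}
\label{restrict}

Let us say that a ring $R$ \emph{embeds in $\Tcal$} if there is a fully
faithful triangle functor $\per R\to\Tcal$. Since idempotents split in
$\per R$, we may then regard $\per R$ as a thick subcategory of $\Tcal$.

\begin{lem}\label{proj}
If $R$ embeds in $\Tcal$, then $R$ is an artin algebra. Its indecomposable
projective modules, suitably ordered, form an exceptional sequence $\bP$ with
$\gen\bP=\per R$ and $\Delta(\bP)=\Delta(R)$.
\end{lem}

\begin{proof}
As the endomorphism ring of the object $R$ of $\Tcal$, the ring $R$ is an
artin $k$-algebra. Lemma \ref{HR}(2), applied to this object, provides
$\bP=(P_1,\dots,P_n)$. The natural surjection
$\End(P_i)\to\End(P_i/\rad P_i)$ is bijective because $\End(P_i)$ is a
skew-field.
\end{proof}

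\begin{prop}\label{add}
Suppose that $R$ embeds in $\Tcal$, and let \eqref{rec} be a recollement by
arbitrary rings $B$ and $C$. Then $B$ and $C$ embed in $\Tcal$, and
\[
\Delta(R)=\Delta(B)+\Delta(C).
\]
\end{prop}

\begin{proof}
By \ref{compact}, the functor $j_!$ sends $\per C$ into $\per R$, so $C$
embeds in $\Tcal$. Lemma \ref{proj} gives an exceptional sequence $\bF$ with
$\gen\bF=j_!(\per C)$ and $\Delta(\bF)=\Delta(C)$. By (P1), there is a triangle
\[
U\to R\to V\leadsto
\]
in $\per R$ with $U\in j_!(\per C)$ and $\Hom^*(j_!C,V)=0$. Then $j^*V=0$ and
$i^*U=0$, so that $V\cong i_*i^*V\cong i_*i^*R$.

The object $i^*R$ is compact, and $\Hom^*(i^*R,Y)\cong\Hom^*(R,i_*Y)$ vanishes
only for $Y=0$. Thus $\per B=\gen{i^*R}$ by \ref{compact}. As
$i_*i^*R\cong V$ is perfect, $i_*$ sends $\per B$ into $\per R$, and $B$ embeds
in $\Tcal$. Lemma \ref{proj} gives an exceptional sequence $\bE$ with
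$\gen\bE=i_*(\per B)$ and $\Delta(\bE)=\Delta(B)$.

The concatenation $(\bE,\bF)$ is exceptional because $j^*i_*=0$. The thick
subcategory it generates contains $U$ and $V$, and so equals $\per R$. Now
compare $(\bE,\bF)$ with the sequence $\bP$ of Lemma \ref{proj}, using
Proposition \ref{invariant}.
\end{proof}

\begin{cor}\label{simple}
A ring $R$ that embeds in $\Tcal$ is derived simple if and only if
$\Delta(R)$ has exactly one entry $D$. In this case $R$ is a full matrix ring
over $D$.
\end{cor}

\begin{proof}
Let $(P_1,\dots,P_n)$ be as in Lemma \ref{proj}. If $n=1$, then $R$ is a full
matrix ring over $\End(P_1)\cong D$, and it is derived simple by
Proposition \ref{add}. Let $n\ge2$. No $P_j$ has a non-zero map to $\rad P_1$,
so $P_1\cong\varepsilon R$ is simple. The idempotent $\varepsilon$ annihilates
the other simple modules. Hence the recollement constructed in \ref{recoll} is
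non-trivial.
\end{proof}

\section{The Jordan--H\"older theorem}\label{proof}

\begin{thm}[{\cite[Theorem 5.1]{AKL1}}]\label{main}
Suppose that the ring $A$ is derived equivalent to a hereditary artin algebra.
Let $D_1,\dots,D_n$ be the endomorphism rings of the simple $A$-modules, one
for each isomorphism class. Then $\Dcal(A)$ has a stratification. Every
stratification is finite, and its factors are
$\Dcal(D_1),\dots,\Dcal(D_n)$, up to order and triangle equivalence.
\end{thm}

\begin{proof}
Let $\Lambda$ be the hereditary algebra. An equivalence
$\Dcal(A)\simeq\Dcal(\Lambda)$ preserves compact objects, so $A$ embeds in
$\Tcal$. We prove the assertions for all non-zero rings $A$ that embed in
$\Tcal$, by induction on the number $n$ of entries of $\Delta(A)$.

The case $n=1$ is Corollary \ref{simple}. If $n\ge2$, then $A$ has a
non-trivial recollement by the same corollary. A stratification of $\Dcal(A)$
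consists of such a recollement, say by $B$ and $C$, and of stratifications of
$\Dcal(B)$ and $\Dcal(C)$. Whichever recollement is chosen,
Proposition \ref{add} shows that $B$ and $C$ embed in $\Tcal$ and that
$\Delta(A)$ is the sum of the non-empty lists $\Delta(B)$ and $\Delta(C)$. The
induction hypothesis for $B$ and $C$ gives all the assertions.
\end{proof}

We also recover \cite[Corollary 5.2]{AKL1}, which for tilting modules is the
theorem of Ringel mentioned in the introduction.

\begin{cor}
If $T_1,\dots,T_n$ are the indecomposable summands of a multiplicity-free
tilting complex over $\Lambda$, then the rings $\End(T_i)$ form the list
$\Delta(\Lambda)$.
\end{cor}

\begin{proof}
By Lemma \ref{HR}(2), the $T_i$ can be ordered into an exceptional sequence,
and this sequence generates $\Tcal$. Apply Proposition \ref{invariant} and
Lemma \ref{proj}.
\end{proof}

\section{Limits of the argument}\label{examples}

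Here $k$ is a field, and the notation is that of Lemma \ref{pair}. The first
example shows that the direction of the mutation cannot be fixed in advance.

\begin{ex}
Let $\Lambda$ be the Kronecker algebra, and let $E$ and $F$ be the
indecomposable preprojective modules of dimensions $2m+1$ and $2m+3$. Then
$a=b=1$ and $h=2$. Formula \eqref{key} reads $\ell(M)=(f-e)^2=4$, in agreement
with $M=\Lambda$. The left mutation replaces $F$ by a module of dimension
$|2m-1|$, while the right mutation replaces $E$ by one of dimension $2m+5$.
For preinjective pairs the roles are reversed.
\end{ex}

Heredity enters \eqref{key} through the fact that $M$ is a module. Global
dimension two is not enough for this.

\begin{ex}
Consider the Beilinson algebra
$\End(\mathcal O\oplus\mathcal O(1)\oplus\mathcal O(2))$ of the projective
plane. Its indecomposable projective modules have dimensions $1$, $4$ and
$10$. The last two form an exceptional pair with $a=b=1$ and $h=3$. The right
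hand side of \eqref{key} is $16+100-120=-4$, so the projection $M$ of the
regular module cannot be a module.
\end{ex}

For arbitrary rings the theorem itself is false: stratifications can be
infinite \cite[Section 6]{AKL1}, and finite ones can have different lengths
\cite{CX}.

\begin{thebibliography}{AKL2}

\bibitem[AMM]{AMM} E.~R.~Alvares, E.~N.~Marcos and H.~Meltzer, \emph{The braid
group action on exceptional sequences for weighted projective lines},
arXiv:2102.04584.

\bibitem[AKL1]{AKL1} L.~Angeleri H\"ugel, S.~Koenig and Q.~Liu, \emph{On the
uniqueness of stratifications of derived module categories}, J. Algebra
\textbf{359} (2012), 120--137; arXiv:1006.5301.

\bibitem[AKL2]{AKL2} L.~Angeleri H\"ugel, S.~Koenig and Q.~Liu, \emph{Jordan
H\"older theorems for derived module categories of piecewise hereditary
algebras}, J. Algebra \textbf{352} (2012), 361--381; arXiv:1104.3418.

\bibitem[BBD]{BBD} A.~A.~Beilinson, J.~Bernstein and P.~Deligne,
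\emph{Faisceaux pervers}, Ast\'erisque \textbf{100} (1982).

\bibitem[B]{B} A.~I.~Bondal, \emph{Representations of associative algebras and
coherent sheaves}, Math. USSR-Izv. \textbf{34} (1990), 23--42.

\bibitem[CX]{CX} H.~Chen and C.~Xi, \emph{Good tilting modules and
recollements of derived module categories}, Proc. London Math. Soc.
\textbf{104} (2012), 959--996.

\bibitem[CPS]{CPS} E.~Cline, B.~Parshall and L.~Scott, \emph{Stratifying
endomorphism algebras}, Mem. Amer. Math. Soc. \textbf{124} (1996), no.~591.

\bibitem[CB]{CB} W.~Crawley-Boevey, \emph{Exceptional sequences of
representations of quivers}, CMS Conf. Proc. \textbf{14} (1993), 117--124.

\bibitem[GL]{GL} W.~Geigle and H.~Lenzing, \emph{Perpendicular categories with
applications to representations and sheaves}, J. Algebra \textbf{144} (1991),
273--343.

\bibitem[HR]{HR} D.~Happel and C.~M.~Ringel, \emph{Tilted algebras}, Trans.
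Amer. Math. Soc. \textbf{274} (1982), 399--443.

\bibitem[H]{H} A.~Hubery, \emph{The cluster complex of an hereditary artin
algebra}, Algebr. Represent. Theory \textbf{14} (2011), 1163--1185;
arXiv:0812.1475.

\bibitem[HK]{HK} A.~Hubery and H.~Krause, \emph{A categorification of
non-crossing partitions}, J. Eur. Math. Soc. \textbf{18} (2016), 2273--2313.

\bibitem[M]{M} H.~Meltzer, \emph{Exceptional sequences for canonical
algebras}, Arch. Math. \textbf{64} (1995), 304--312.

\bibitem[N]{N} A.~Neeman, \emph{The Grothendieck duality theorem via
Bousfield's techniques and Brown representability}, J. Amer. Math. Soc.
\textbf{9} (1996), 205--236.

\bibitem[R1]{R1} C.~M.~Ringel, \emph{Representations of $K$-species and
bimodules}, J. Algebra \textbf{41} (1976), 269--302.

\bibitem[R2]{R2} C.~M.~Ringel, \emph{The braid group action on the set of
exceptional sequences of a hereditary artin algebra}, Contemp. Math.
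\textbf{171} (1994), 339--352.

\bibitem[R3]{R3} C.~M.~Ringel, \emph{The Catalan combinatorics of the
hereditary artin algebras}, Contemp. Math. \textbf{673} (2016), 51--177;
arXiv:1502.06553.

\end{thebibliography}

\end{document}
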